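# A short proof of the oracle property of MM-Bridge and adaptive MM-Bridge estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smucler and Yohai proved that MM-Bridge and adaptive MM-Bridge regression estimators have the oracle property. We give a short, self-contained proof under their hypotheses. Its only probabilistic limit theorems are the ordinary law of large numbers and central limit theorem. Monotonicity of the loss along rays gives consistency on all of $\mathbb R^p$. The rate, sparsity and asymptotic normality are then read off a single equation. The same lemmas give the remaining asymptotic theorems of their paper.

## 1. The theorem

Let $(x_i,y_i)$ be i.i.d. copies of $(x,y)$, where $y=x^T\beta_0+u$, the error $u$ is independent of $x\in\mathbb R^p$, and $p$ is fixed. Put $I=\{j:\beta_{0j}\ne0\}$. We write $P_n$ for the sample average and $|\cdot|$ for the Euclidean norm.

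A *$\rho$-function* is even, vanishes at $0$ and has supremum $1$. On $[0,\infty)$ it is nondecreasing, and strictly increasing as long as it is below $1$. Fix $\rho$-functions $\rho_1\le\rho_0$ and a number $0<b<1$. The hypotheses of Smucler and Yohai [1] are:

- **B1.** $\rho_0$ and $\rho_1$ are $C^2$ and eventually constant.
- **B2.** $P(x^Tv=0)<1-b$ for every $v\ne0$.
- **B3.** $u$ has an even continuous density $f$, nonincreasing on $[0,\infty)$ and strictly decreasing on some interval $[0,\delta]$, $\delta>0$.
- **B4.** $E|x|^2<\infty$, and $V=Exx^T$ is nonsingular.

The function $s\mapsto E\rho_0(u/s)$ decreases continuously and strictly from $1$ to $0$, since $f>0$ near $0$. Let $\sigma$ be the point where it equals $b$. The M-scale of the residuals is
$$s_n(\beta)=\inf\{s>0:\ P_n\rho_0((y-x^T\beta)/s)\le b\}.$$

Let $\bar\beta$ and $\tilde\beta$ be consistent pilot estimators of $\beta_0$, and put $\hat\sigma=s_n(\bar\beta)$. Given $t>0$, $\varsigma\ge0$ and $\lambda_n\ge0$, let $\hat\beta$ be any measurable global minimizer over $\mathbb R^p$ of
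$$\sum_{i=1}^n\rho_1\Big(\frac{y_i-x_i^T\beta}{\hat\sigma}\Big)+\lambda_n\sum_{j=1}^p w_j|\beta_j|^t,\qquad w_j=|\tilde\beta_j|^{-\varsigma}.\tag{1}$$
For $\varsigma=0$ all weights are $1$, and $\hat\beta$ is the *MM-Bridge* estimator. For $\varsigma>0$ it is the *adaptive MM-Bridge* estimator. We use $\infty\cdot0=0$, so an infinite weight forces $\hat\beta_j=0$.

**Theorem 1.** *Assume B1–B3 and $\lambda_n=o(n)$. In (b)–(d) assume also B4.*

**(a) Consistency.** *$\hat\beta\to\beta_0$ in probability, and almost surely if the pilots converge almost surely.*

**(b) Rate.** *$|\hat\beta-\beta_0|=O_P(\varepsilon_n)$, where $\varepsilon_n=\max(n^{-1/2},\lambda_n/n)$.*

**(c) Sparsity.** *Suppose that $\lambda_nn^{(\varsigma-t)/2}\to\infty$ and that either*

- *$\varsigma=0$ and $t<1$, or*
- *$\varsigma>0$, $t\le1$ and $\tilde\beta$ is $\sqrt n$-consistent.*

*Then $P(\hat\beta_j=0\text{ for all }j\notin I)\to1$.*

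**(d) Normality.** *If the hypotheses of (c) hold and $\lambda_n=o(\sqrt n)$, then*
$$\sqrt n(\hat\beta_I-\beta_{0,I})\xrightarrow{d}N\Big(0,\ \sigma^2\frac{E[\rho_1'(u/\sigma)^2]}{(E\rho_1''(u/\sigma))^2}\,(V_{II})^{-1}\Big).$$

Parts (c) and (d) are the oracle property, the main result of [1] (Theorems 5 and 6 there). Parts (a) and (b) contain its Theorems 3(ii), 3(iii) and 4.

## 2. Previous work and what is new

The oracle property was formulated by Fan and Li [2]. For least squares, bridge estimators were analysed by Knight and Fu [3] and by Huang, Horowitz and Ma [4], and the adaptive lasso by Zou [5].

The only proof I know of the oracle property of (1) under B1–B4 is that of [1]. Related work treats other estimators or assumes part of the difficulty:

- Arslan [6] studies MM-Bridge estimators on a compact parameter space, assuming that the population loss has a unique minimum.
- Kepplinger [7] proves the oracle property for adaptive elastic net S-estimators.
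- Hejný, Wallin and Bogdan [8] treat general losses with convex penalties by empirical process methods, assuming that the estimator is tight.

**The contribution here is the proof.** It compares with that of [1] as follows.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Control of all of $\mathbb R^p$ | VC classes and their Glivenko–Cantelli theorem | One monotonicity inequality, (3) |
| Convergence of scale and Hessian | Imports [9, Lemma 4.5] and [10, Lemma 4.2] | Both from Lemma 1 |
| Identification and positive curvature | Imports [11, Theorem 6]; uses positive curvature without proof | Both from identity (2) |
| Score at the estimated scale | Imports [10, Lemma 5.1] | Cauchy–Schwarz, (4) |
| Rate, sparsity, normality | Three separate expansion arguments, one uniform over a ball | One equation, (5), at the point $\hat\beta$ |

None of the imported results is used below. The argument also gives two extensions at no extra cost.

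1. Sparsity needs only $\lambda_n=o(n)$, where [1] requires $\lambda_n=O(\sqrt n)$. For $\varsigma=0$ and a compact parameter space, the additional range is stated in [6, Proposition 3].
2. Global minimality is used only in (a). Parts (b)–(d) hold for every consistent sequence of local minimizers at which (1) is finite.

The individual devices are classical. Lemma 1 is the bracketing argument of Wald [12] and Jennrich [13]. Identity (2) is Khinchine's representation of a unimodal law as a mixture of uniform laws. Passing to a limiting direction is standard in robust regression. First-order conditions are used for sparsity in [2, 5], and for error bounds at stationary points by Loh and Wainwright [14].

## 3. Consistency

Throughout this section we assume B1–B3.

**Lemma 1.** *Let $\varphi$ be bounded and continuous, and let $E|m(x)|<\infty$. With probability one, for every convergent sequence $(a_n,h_n)\to(a,h)$ in $\mathbb R^{1+p}$,*
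$$P_n[\varphi(a_nu-x^Th_n)\,m(x)]\to E[\varphi(au-x^Th)\,m(x)].$$
*The same holds along subsequences.*

*Proof.* Write $g(a,h)=\varphi(au-x^Th)m(x)$. Apply the strong law to $\inf_Bg$ and $\sup_Bg$ for the countably many open balls $B\subset\mathbb R^{1+p}$ with rational centre and radius. On the resulting event, if $(a,h)\in B$, all limit points of $P_ng(a_n,h_n)$ lie between $E\inf_Bg$ and $E\sup_Bg$. As $B$ shrinks to $(a,h)$, both bounds tend to $Eg(a,h)$ by dominated convergence. ∎

**Lemma 2.** *If $\rho$ is a $\rho$-function as in B1, then $E\rho''(u)>0$, and $E\rho(u+a)>E\rho(u)$ for all $a\ne0$.*

*Proof.* Write $f(v)=\mu((|v|,\infty))$, where $\mu=-df$ on $(0,\infty)$. The measure $\mu$ gives positive mass to every open subinterval of $(0,\delta)$. If $\varphi$ has a bounded continuous derivative, Fubini's theorem gives
$$E\varphi'(u)=\int[\varphi(r)-\varphi(-r)]\,\mu(dr).\tag{2}$$

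Taking $\varphi=\rho'$ gives $E\rho''(u)=2\int\rho'\,d\mu$. This is positive, since $\rho'$ is continuous, nonnegative on $(0,\infty)$, and not identically zero on $(0,\delta)$.

Taking $\varphi=\rho(\cdot+a)$ gives
$$\frac{d}{da}E\rho(u+a)=\int[\rho(r+a)-\rho(r-a)]\,\mu(dr).$$
For $a>0$ the integrand is nonnegative, and it is positive near $r=a$. So the derivative is nonnegative on $(0,\infty)$ and positive on $(0,\delta)$. Since $E\rho(u+a)$ is even in $a$, the claim follows. ∎

**Lemma 3.** *Let $\rho$ be a $\rho$-function as in B1, with $E\rho(u)\le b$. With probability one, for all sequences $\tau_n\to1$ and $h_n\in\mathbb R^p$ (also along subsequences),*
$$\limsup_n P_n\rho(\tau_n(u-x^Th_n))\le E\rho(u)\quad\Longrightarrow\quad h_n\to0.$$

*Proof.* Work on the event of Lemma 1 for $\varphi=\rho$ and $m=1$. If $h_n\not\to0$, one of two cases occurs along a subsequence.

*Case 1: $h_n\to h\ne0$.* The averages tend to $E\rho(u-x^Th)$. By B2, $P(x^Th\ne0)>0$. Conditioning on $x$ and using Lemma 2 shows that the limit exceeds $E\rho(u)$, a contradiction.

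*Case 2: $|h_n|\to\infty$ and $h_n/|h_n|\to v$.* Shrinking a residual cannot increase its loss. So for each fixed $k>0$ and all large $n$,
$$P_n\rho(\tau_n(u-x^Th_n))\ \ge\ P_n\rho\Big(\frac{k}{|h_n|}(u-x^Th_n)\Big).\tag{3}$$
By Lemma 1 the right side tends to $E\rho(kx^Tv)$. As $k\to\infty$, this tends to $P(x^Tv\ne0)>b\ge E\rho(u)$, again a contradiction. ∎

From now on put
$$\rho(v)=\rho_1(v/\sigma),\qquad\tau_n=\sigma/\hat\sigma,\qquad L_n(h)=P_n\rho(\tau_n(u-x^Th)),\qquad\hat h=\hat\beta-\beta_0.$$
The first sum in (1) is $nL_n(\beta-\beta_0)$. Also $E\rho(u)\le b$, because $\rho_1\le\rho_0$.

**Proof of Theorem 1(a).** Suppose first that the pilots converge almost surely. By Lemma 1, for each $s>0$,
$$P_n\rho_0((y-x^T\bar\beta)/s)\to E\rho_0(u/s).$$
The left side is nonincreasing in $s$. The limit is above $b$ for $s<\sigma$ and below $b$ for $s>\sigma$. Hence $\hat\sigma\to\sigma$, that is, $\tau_n\to1$.

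The weights $w_j$ with $j\in I$ have finite limits. Comparing (1) at $\hat\beta$ and $\beta_0$, and using Lemma 1, we get
$$L_n(\hat h)\le L_n(0)+\frac{\lambda_n}{n}\sum_{j\in I}w_j|\beta_{0j}|^t\to E\rho(u).$$
Lemma 3 gives $\hat h\to0$ almost surely.

If the pilots converge only in probability, every subsequence has a further subsequence along which they converge almost surely. The argument applies along it. Hence $\tau_n\to1$ and $\hat h\to0$ in probability. ∎

## 4. The oracle property

Assume now B1–B4. Put
$$S_n=-\nabla L_n(0)=\tau_nP_n[\rho'(\tau_nu)x],\qquad H=E\rho''(u)\,V.$$
The matrix $H$ is positive definite by Lemma 2.

**Lemma 4.**

(i) *$\sqrt nS_n\xrightarrow{d}W\sim N(0,E[\rho'(u)^2]\,V)$.*

(ii) *If $h_n=o_P(1)$, then $\max_{0\le r\le1}\|\nabla^2L_n(rh_n)-H\|=o_P(1)$.*

*Proof.* (i) Let $G_n(\tau)=\sqrt nP_n[\rho'(\tau u)x]$, so that $G_n'(\tau)=\sqrt nP_n[u\rho''(\tau u)x]$. In both expressions the summands are odd in $u$, hence centred. Therefore $G_n(1)\xrightarrow{d}W$, and
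$$E|G_n'(\tau)|^2=E[u^2\rho''(\tau u)^2]\,E|x|^2.$$
This is bounded for $\tau\in[1/2,2]$, because $\rho''$ is continuous with compact support. When $\tau_n\in[1/2,2]$, Cauchy–Schwarz gives
$$|G_n(\tau_n)-G_n(1)|^2\le|\tau_n-1|\int_{1/2}^2|G_n'(\tau)|^2\,d\tau.\tag{4}$$
The integral has bounded expectation, so the right side is $o_P(1)$. Thus $\sqrt nS_n=\tau_nG_n(\tau_n)\xrightarrow{d}W$.

(ii) We have $\nabla^2L_n(h)=\tau_n^2P_n[\rho''(\tau_n(u-x^Th))xx^T]$. By passing to subsequences we may assume $(\tau_n,h_n)\to(1,0)$ almost surely. Let $r_n$ attain the maximum. Apply Lemma 1, entry by entry, to the sequence $(\tau_n,\tau_nr_nh_n)\to(1,0)$. ∎

**Proof of Theorem 1(b)–(d).** By (a) and Lemma 4(ii),
$$\nabla L_n(\hat h)=H_n\hat h-S_n,\qquad\text{where}\quad H_n=\int_0^1\nabla^2L_n(r\hat h)\,dr=H+o_P(1).$$
Let $J=\{j:\hat\beta_j\ne0\}$. For $j\in J$ the weight $w_j$ is finite, and (1) is differentiable in $\beta_j$ at $\hat\beta$. That derivative vanishes, so
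$$\boxed{\ (H_n\hat h)_j+d_j=S_{n,j},\qquad d_j=t\,\frac{\lambda_n}{n}\,w_j|\hat\beta_j|^{t-1}\operatorname{sgn}\hat\beta_j\qquad(j\in J).\ }\tag{5}$$

With probability tending to one, $I\subseteq J$ and the least eigenvalue of $H_n$ exceeds a fixed $c>0$. We work on this event, where three facts hold.

- For $j\in I$, $d_j=O_P(\lambda_n/n)$, since $\hat\beta_j$ and $w_j$ have finite nonzero limits.
- For $j\in J\setminus I$, $\hat h_jd_j\ge0$, since $\hat h_j=\hat\beta_j$.
- For $j\notin J$, $\hat h_j=0$.

*Rate.* Multiply (5) by $\hat h_j$ and sum over $J$. The three facts give
$$c|\hat h|^2\le\hat h^TH_n\hat h\le|\hat h|\,(|S_n|+|d_I|).$$
Hence $|\hat h|=O_P(\varepsilon_n)$, which is (b).

*Sparsity.* Fix $j\notin I$. If $j\in J$, then (5) and $t\le1$ give
$$t=\frac{n}{\lambda_nw_j}\,|\hat h_j|^{1-t}|d_j|\ \le\ T_n:=\frac{n}{\lambda_nw_j}\,|\hat h|^{1-t}\,|S_n-H_n\hat h|.$$
In both cases of (c), $1/w_j=O_P(n^{-\varsigma/2})$. So by (b), $T_n=O_P(\eta_n)$, where
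$$\eta_n=\frac{n^{1-\varsigma/2}\,\varepsilon_n^{2-t}}{\lambda_n}=\max\Big\{\frac1{\lambda_nn^{(\varsigma-t)/2}},\ n^{-\varsigma/2}\Big(\frac{\lambda_n}{n}\Big)^{1-t}\Big\}.$$
The first entry tends to zero by hypothesis. The second does too, because $\lambda_n=o(n)$, $t\le1$, and either $t<1$ or $\varsigma>0$. Hence $P(j\in J)\le P(T_n\ge t)\to0$, which is (c).

*Normality.* Now $J=I$ with probability tending to one. In that case (5) reads
$$(H_n)_{II}\,\sqrt n\,\hat h_I=\sqrt nS_{n,I}-\sqrt n\,d_I.$$
The last term is $O_P(\lambda_n/\sqrt n)=o_P(1)$. By Slutsky's lemma, $\sqrt n\,\hat h_I\xrightarrow{d}(H_{II})^{-1}W_I$. This limit is centred normal with covariance
$$\frac{E[\rho'(u)^2]}{(E\rho''(u))^2}\,(V_{II})^{-1}.$$
Substituting $\rho=\rho_1(\cdot/\sigma)$ gives (d). ∎

**Remark.** An unpenalized intercept, as allowed in [1], is also covered. Give it weight $w_j=0$, count it in both $I$ and $J$, and put $d_j=0$ in (5).

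## 5. The remaining asymptotic theorems of Smucler and Yohai

This section is not needed for the oracle property.

### Consistency of the S-Bridge pilot

Let $\beta^S$ minimize $ns_n(\beta)^2+\gamma_n\sum_j|\beta_j|^r$, where $r>0$ and $0\le\gamma_n=o(n)$. Theorem 3(i) of [1] states that $\beta^S\to\beta_0$ almost surely under B1–B3.

To prove it, compare with $\beta_0$ and use the scale argument of Section 3. Almost surely,
$$s_n(\beta^S)^2\le s_n(\beta_0)^2+o(1)\to\sigma^2.$$
So $\sigma_n=\max(\sigma,s_n(\beta^S))+1/n$ tends to $\sigma$. By the definition of $s_n$,
$$P_n\rho_0((y-x^T\beta^S)/\sigma_n)\le b=E\rho_0(u/\sigma).$$
Lemma 3, applied to $\rho_0(\cdot/\sigma)$ and the sequence $\sigma/\sigma_n\to1$, gives the claim.

### Limit laws for every exponent

The next result combines Theorems 7 and 8 of [1], which are modelled on [3]. In those two statements, $\psi_0$ should be read as $\psi_1=\rho_1'$.

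**Theorem 2.** *Assume B1–B4, $\varsigma=0$ and $\lambda_n/n^{\min(t,1)/2}\to\lambda_0\in[0,\infty)$. With sums over penalized coordinates, put*
$$Q(z)=\tfrac12z^THz+\lambda_0\mathbf 1_{\{t\ge1\}}\sum_{j\in I}t|\beta_{0j}|^{t-1}\operatorname{sgn}(\beta_{0j})\,z_j+\lambda_0\mathbf 1_{\{t\le1\}}\sum_{j\notin I}|z_j|^t.$$
*Then $Q(z)-W^Tz$ almost surely has a unique minimizer, and $\sqrt n(\hat\beta-\beta_0)$ converges to it in distribution.*

*Proof.* Since $Q$ is continuous and grows quadratically, $Q^*(w)=\max_z\{w^Tz-Q(z)\}$ is finite and convex. Every maximizer $z$ is a subgradient of $Q^*$ at $w$. A finite convex function is differentiable Lebesgue-almost everywhere, so the maximizer is unique for almost every $w$. The vector $W$ has a density, because $V$ is nonsingular and $E[\rho'(u)^2]>0$. This proves uniqueness.

The penalty increment $\lambda_n\sum_j(|\beta_{0j}+z_j/\sqrt n|^t-|\beta_{0j}|^t)$ converges to $Q(z)-\frac12z^THz$ uniformly on bounded sets. For $j\in I$ this follows from differentiability of $|\cdot|^t$ at $\beta_{0j}$, and for $j\notin I$ from homogeneity.

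Put $W_n=\sqrt nS_n$. By Taylor's formula and Lemma 4(ii), for any $z_n=O_P(1)$, the increment of (1) from $\beta_0$ to $\beta_0+z_n/\sqrt n$ is
$$Q(z_n)-W_n^Tz_n+o_P(1).$$
By Theorem 1(b), $Z_n=\sqrt n\,\hat h$ is $O_P(1)$. Minimality of $\hat\beta$ therefore gives, for each fixed $z$,
$$Q(Z_n)-W_n^TZ_n\le Q(z)-W_n^Tz+o_P(1).$$

The sequence $(Z_n,W_n)$ is tight in $\mathbb R^{2p}$. Any subsequential weak limit $(Z,W)$ satisfies $Q(Z)-W^TZ\le Q(z)-W^Tz$ almost surely for all rational $z$, and hence for all $z$. So $Z$ is the unique minimizer, and all subsequential limits have the same law. ∎

## References

1. E. Smucler and V. J. Yohai, *Robust and sparse estimators for linear regression models*, arXiv:1508.01967 (2015). Theorem numbers refer to this version. Journal version: Comput. Statist. Data Anal. 111 (2017).
2. J. Fan and R. Li, *Variable selection via nonconcave penalized likelihood and its oracle properties*, J. Amer. Statist. Assoc. 96 (2001).
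3. K. Knight and W. Fu, *Asymptotics for lasso-type estimators*, Ann. Statist. 28 (2000).
4. J. Huang, J. L. Horowitz and S. Ma, *Asymptotic properties of bridge estimators in sparse high-dimensional regression models*, Ann. Statist. 36 (2008).
5. H. Zou, *The adaptive lasso and its oracle properties*, J. Amer. Statist. Assoc. 101 (2006).
6. O. Arslan, *Penalized MM regression estimation with $L_\gamma$ penalty: a robust version of bridge regression*, arXiv:1511.08029 (2015).
7. D. Kepplinger, *Robust variable selection and estimation via adaptive elastic net S-estimators for linear regression*, arXiv:2107.03325 (2021).
8. I. Hejný, J. Wallin and M. Bogdan, *Asymptotic distribution of low-dimensional patterns induced by non-differentiable regularizers under general loss functions*, arXiv:2506.12621 (2025).
9. V. J. Yohai and R. H. Zamar, *High breakdown-point estimates of regression by means of the minimization of an efficient scale*, technical report (1986). Journal version: J. Amer. Statist. Assoc. 83 (1988).
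10. V. J. Yohai, *High breakdown-point and high efficiency robust estimates for regression*, technical report (1985). Journal version: Ann. Statist. 15 (1987).
11. M. V. Fasano, R. A. Maronna, M. Sued and V. J. Yohai, *Continuity and differentiability of regression M functionals*, Bernoulli 18 (2012).
12. A. Wald, *Note on the consistency of the maximum likelihood estimate*, Ann. Math. Statist. 20 (1949).
13. R. I. Jennrich, *Asymptotic properties of non-linear least squares estimators*, Ann. Math. Statist. 40 (1969).
14. P.-L. Loh and M. J. Wainwright, *Regularized M-estimators with nonconvexity: statistical and algorithmic theory for local optima*, J. Mach. Learn. Res. 16 (2015).
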